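\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}{Property}

\newcommand{\per}{\mathrm{per}}
\newcommand{\Solve}{\textsc{solve}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\bpar}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\ipar}[1]{\medskip\noindent\emph{#1.}\ }

\title{Optimal Constant-Space String Range Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a text of length $n$ and two strings of length at most $m$, the
\emph{string range matching} problem asks for the suffixes of the text that lie
lexicographically between the two strings. We consider read-only inputs whose
letters can only be compared, and we measure time and working space.
K\"arkk\"ainen, Kempa and Puglisi conjectured in 2014 that this problem, unlike
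exact matching, cannot be solved in linear time and constant space. We disprove
the conjecture for counting. Our algorithm is deterministic and takes $O(n)$ time
and $O(1)$ words, whereas linear time previously required $O(\log m)$ words. For
reporting, we lower the time in constant space from $O(n\log m)$ to
$O(n\log\log m)$, and we reach $O(n)$ time with $O(\log\log m)$ words.
\end{abstract}

\section{Introduction}

\bpar{Background: Exact vs Range Matching}
The occurrences of a pattern in a text can be found in linear time with a
constant number of words of memory. Galil and Seiferas~\cite{GS83} proved this,
and Crochemore and Perrin~\cite{CP91} and Crochemore~\cite{C92} gave simpler
algorithms for ordered alphabets.

The suffixes that start with a given pattern form a lexicographic interval. In
\emph{string range matching} the interval is arbitrary: given a text $X$ of length
$n$ and bounds $Y,Y'$ of length at most $m$, we must \emph{count} or \emph{report}
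the suffixes of $X$ that are at least $Y$ and smaller than $Y'$. Linear time is
easy with $O(m)$ words~\cite{K07}. K\"arkk\"ainen, Kempa and Puglisi~\cite{KKP14}
showed how to count in linear time with $O(\log m)$ words, and how to report in
$O(n\log m)$ time with $O(1)$ words. They obtained linear time and constant space
together only by changing the problem or the model, for instance by letting the
algorithm read its own output. They conjectured that range matching is strictly
harder than exact matching, in that it has no linear-time, constant-space
algorithm. To our knowledge, neither of their two bounds has been improved since.

\bpar{The Model}
The strings are read-only. Their letters come from an ordered alphabet and are
accessed only through constant-time comparisons. The algorithm runs on a RAM with
words of $\Theta(\log n)$ bits and the usual arithmetic, shift and Boolean
operations. Its output is a write-only stream, and positions may be reported in
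any order. \emph{Space} means all the memory other than input and output,
including the recursion stack. Constant space thus means $O(\log n)$ bits.

\bpar{Motivation}
Range matching is the step that hands each processor, or each round, its share of
the suffixes in blockwise and distributed suffix sorting~\cite{K07,KKP14}. Counting
also gives the lexicographic rank of a suffix, so it is the inverse of suffix
selection~\cite{FM07,FGM09}. Small indexes for longest common extensions do not
help here. With $O(n/\tau)$ words they compare two suffixes in $O(\tau)$
time~\cite{KS24}, and ranking a suffix by such comparisons, as is done for large
$\tau$ in~\cite{T26}, takes $O(n\tau)$ time.

There is also a structural reason to study the question. An exact matcher jumps
over positions because they cannot be occurrences. A range matcher owes an answer
for each of them. The answers depend only on the pattern, but there are
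$\Theta(\log m)$ different jump lengths, and the counts for all of them fill
$\Theta(\log^2m)$ bits. It appears that one must either store these counts or pay
a logarithmic factor to recompute them.

\bpar{Our Contribution}
We show that neither is necessary. Range counting takes $O(n)$ time and $O(1)$
words, deterministically (Theorem~\ref{thm:count}). Both bounds are optimal, and
the conjecture is false for counting.

For reporting, we give a deterministic algorithm that uses $O(S)$ bits, for any
$S\ge\log n$, and runs in time
\[
O\Bigl(n+\frac{n\log m\,\log\log n}{S}\Bigr)
\]
(Theorem~\ref{thm:report}). This is $O(n\log\log m)$ in constant space, and $O(n)$
with $O(\log\log m)$ words. It is linear in constant space whenever
$m\le n^{O(1/\log\log n)}$. For longer bounds we do not obtain linear-time
reporting in constant space, and that case of the conjecture remains open.

\bpar{Overview}
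Our approach resembles the suffix selection algorithm of Franceschini,
Grossi and Muthukrishnan~\cite{FGM09}, from which we borrow a term. They cover the string with \emph{works},
which are prefixes of the suffix being sought. A work is identified by its
length, so equal works can be treated together, as can runs of adjacent ones. Here
the bound $Y$ plays the part of that suffix. Their algorithm keeps a record for
every work, which we cannot afford. We have two objectives instead.

The first is to save time without storing any answer. We let equal works wait
until eight have accumulated, and then examine their common content once,
recursively. The recursion receives a small fraction of its input, so the total
time is linear.

The second is to fit the recursion in $O(\log n)$ bits. Each recursive call is
responsible for only half of its parent's range of match lengths, on a logarithmic
scale. A call with a narrow range needs few counters. It also needs only the
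leading bits of its position in the string, because the other bits can be
recovered by exact matching. The stack records therefore shrink geometrically.

Several ingredients are known. Jumps governed by periodic prefixes come
from~\cite{GS83,C92}. The use of such jumps for counting, and the treatment of
match lengths one doubling range at a time, come from~\cite{KKP14}. The short
aperiodic substrings of Section~\ref{sec:landmarks} resemble the breaks of Cole
and Hariharan~\cite{CH02}.

\ipar{Map of the paper}
Section~\ref{sec:tiling} defines works and shows how to tile a string with them.
Section~\ref{sec:count} builds the counting algorithm on this tiling.
Section~\ref{sec:report} extends it to reporting.

\section{A Simple Tiling by Works}\label{sec:tiling}

\bpar{Notation and intuition}
Indices start at $0$, $U[i..j)$ stands for $U[i]\cdots U[j-1]$, and $\per(U)$ is
the smallest period of $U$. Logarithms are in base two. We work with a single
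bound $Y$ of length $m$, called the \emph{pattern}. Only its first $n+1$ letters
can affect a comparison with a suffix of $X$, so we assume $m\le n+1$. We pretend
that $X[n]=\#$ and $Y[m]=\$$, where $\$<\#$ and both markers are smaller than
every letter.

We match $Y$ against a \emph{host} $T$, which is either $X$ or $Y$ itself. The
\emph{positions} of the host are $0,\dots,n-1$ in the first case and
$1,\dots,m-1$ in the second. Let $\ell_T(i)$ be the length of the longest common
prefix of $T[i..]$ and $Y$. Thanks to the markers, every match ends in a mismatch.
Position $i$ is \emph{small} if $T[i+\ell_T(i)]<Y[\ell_T(i)]$. Its \emph{outcome}
consists of $\ell_T(i)$ and of whether it is small. Its \emph{level} is
$\floor{\log\ell_T(i)}$, if $\ell_T(i)>0$. A suffix of $X$ is smaller than $Y$
exactly when its position is small.

For example, suppose that $Y$ starts with $\mathtt{abaababb}$ and that this prefix
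occurs at position $i$ of $X$. The matches at $i+1$, $i+2$ and $i+3$ have lengths
$0$, $1$ and $3$, and only $i+2$ is small. All three mismatches fall inside the
occurrence, so the same is true at every other occurrence. If there are eight
occurrences, we can inspect positions $1,2,3$ of $Y$ once and multiply the result
by eight.

\bpar{Periods}
We use two classical results.

\begin{property}[\cite{FW65}]
A string of length at least $p+q$ that has periods $p$ and $q$ has period
$\gcd(p,q)$.
\end{property}

\begin{property}[\cite{CP91}]\label{prop:cp}
The occurrences of $P$ in $U$ can be listed from left to right in $O(|P|+|U|)$
time and constant space.
\end{property}

\begin{lemma}\label{lem:per}
The following statements hold.
\begin{enumerate}
\item[(i)] If $U$ has period $p$ and has a substring of length at least $p+q$ with
period $q$, then $U$ has period $\gcd(p,q)$.
\item[(ii)] Distinct occurrences of $P$ are at least $\per(P)$ positions apart.
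\item[(iii)] For $|U|$ even, $\min\{\per(U),|U|/2\}$ can be computed in $O(|U|)$
time and constant space.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The substring has period $\gcd(p,q)$. It contains $p$ consecutive letters of
$U$, and $U$ is obtained by repeating these letters in both directions.

(ii) The distance between two overlapping occurrences is a period of $P$.

(iii) Find the first index $d>0$ at which the first half of $U$ occurs in $U$. If
$p=\per(U)\le|U|/2$, then $d\le p$ and $U[0..d+|U|/2)$ has period $d$, so (i)
gives $d=p$. We return $d$ if it exists and is a period of $U$, and $|U|/2$
otherwise.
\end{proof}

\bpar{Strips and sweeps}
A \emph{strip} is an arithmetic progression of indices, each with a value. The
values are either all equal, or they drop by the common difference from each index
to the next. A strip takes $O(1)$ words. If we impose a bound on the index, on the
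value, or on their sum, what remains is again a strip, and it is computed in $O(1)$
time.

\begin{lemma}\label{lem:strips}
Let $U,V$ be strings, and let $\lambda(i)$ be the length of the longest common
prefix of $U[i..]$ and $V$. Given an interval $I$ and an even $L$, we can produce
the indices $i\in I$ with $\lambda(i)\ge L$, with the values
$\min\{\lambda(i),4L\}$, as $O(1+|I|/L)$ strips. This takes $O(|I|+L)$ time and
constant space.
\end{lemma}

\begin{proof}
If $L>|V|$ there is nothing to produce. Otherwise cut $I$ into pieces of at most
$L/2$ indices. We spend $O(L)$ time on each piece.

Find the occurrences of $P=V[0..L)$ that start in the piece. If there is at most
one, extend it letter by letter. Otherwise $p=\per(P)<L/2$. Let $i_0$ and $i_1$ be
the first and last occurrences. Consecutive occurrences overlap in more than $p$
letters, so $U[i_0..i_1+L)$ has period $p$. Every index $i_0+rp\le i_1$ is then an
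occurrence, and by Lemma~\ref{lem:per}(ii) there are no others.

Let $V[0..c)$ be the longest prefix of $V$ with period $p$ and $c\le4L$. Let
$U[i_0..f)$ be the longest substring from $i_0$ with period $p$ and $f\le i_1+4L$.
Consider an occurrence $i$. If $f-i<c$, then $U$ ends or breaks the period at $f$
while $V$ continues it, so $\lambda(i)=f-i$. If $f-i>c$, then either $c=4L$, or
$V$ ends or breaks the period at $c$ while $U$ continues it. In both cases the
value is $c$. At most one occurrence has $f-i=c$, and we extend it letter by
letter. This gives at most three strips.
\end{proof}

To \emph{sweep} an interval $I$ of a host $T$ at level $v\ge1$ is to apply
Lemma~\ref{lem:strips} to $T$ and $Y$ with $L=2^v$, keeping the values below
$2^{v+1}$. A sweep finds the positions of level $v$ in $I$, with their match
lengths, in $O(|I|+2^v)$ time. Sweeping all of $X$ at every level takes
$O(n\log m)$ time, which is the bound of~\cite{KKP14}.

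\bpar{Works}
For $2^{j+2}\le m$, let $B_j=Y[0..2^{j+2})$. We call $j$ a \emph{grade} if
$\per(B_j)\ge2^j$, and we then set
\[
h_j=\min\{\per(B_j),\,2^{j+1}\}.
\]
Thus $2^j\le h_j\le2^{j+1}$, and $h_j$ can be computed in $O(2^j)$ time. A
\emph{work} of grade $j$ is an occurrence of $B_j$ at a position $i$ of a host. It
\emph{covers} the positions $i,\dots,i+h_j-1$. The first of them is its
\emph{head}, and the others are its \emph{interior}. The example above is a work
of grade $1$, with $h_1=4$.

\begin{lemma}\label{lem:work}
Let $i$ be the head of a work of grade $j$ in $T$.
\begin{enumerate}
\item[(i)] For $1\le d<h_j$ we have $d+\ell_Y(d)<2^{j+2}$, and position $i+d$ of
$T$ has the same outcome as position $d$ of $Y$.
\item[(ii)] Given $j$ and $\floor{i/2^j}$, we can recover $i$ in $O(2^j)$ time and
constant space.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $d$ is not a period of $B_j$, comparing $B_j[d..]$ with $B_j$ yields a
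mismatch. The same mismatch decides both outcomes.

(ii) By Lemma~\ref{lem:per}(ii), only one occurrence of $B_j$ starts in the given
block of $2^j$ indices. Property~\ref{prop:cp} finds it.
\end{proof}

\bpar{Steps}
We now tile the positions of $T$ below an \emph{end} $e$, with a \emph{cap} $2^b$
on the match lengths. Put
\[
\lambda(i)=\min\{\ell_T(i),\,2^b,\,e-i\}.
\]
This is the function of Lemma~\ref{lem:strips} for suitably truncated copies of
$T$ and $Y$. We start with $x$ at the first position of $T$ and repeat the
following \emph{step} while $x<e$.

\begin{enumerate}
\item Compute $\lambda(x)$ letter by letter. If $\lambda(x)<4$, leave $x$
uncovered, move to $x+1$ and end the step. Otherwise let
$k=\floor{\log\lambda(x)}$ be the \emph{parameter} of the step, and compute
$p=\min\{\per(B_{k-2}),2^{k-1}\}$.
\item If $p\ge2^{k-2}$, lay one work of grade $k-2$ at $x$ and move to $x+p$.
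\item If $p<2^{k-2}$, let $j=\floor{\log p}$ and $t^*=\floor{2^{k-1}/p}$. Let $t$
be the least positive integer such that $t=t^*$ or $\lambda(x+tp)\ge2^{k+1}$. Lay
$t$ works of grade $j$ at $x,x+p,\dots,x+(t-1)p$ and move to $x+tp$.
\end{enumerate}

A step needs no information from earlier steps apart from $x$. The run of
adjacent works in item~3 corresponds to a collision in~\cite{FGM09}.

\begin{lemma}\label{lem:tiling}
The following statements hold.
\begin{enumerate}
\item[(i)] The works cover disjoint intervals of positions below $e$. Every
uncovered position $x<e$ has $\lambda(x)<4$. A work of grade $j$ with head $i$ has
$2^{j+2}\le\lambda(i)$.
\item[(ii)] A step with parameter $k$ takes $O(2^k)$ time and constant space. It
produces its heads, with their values $\lambda$, as $O(1)$ strips. These values
lie in $[2^{k-1},2^{k+1})$.
\item[(iii)] There are $O(e/2^k)$ steps with parameter $k$, and the whole tiling
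takes $O(e)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
In item~2, $k-2$ is a grade and $h_{k-2}=p$, so (i) and (ii) are immediate.

In item~3, we have $j\le k-3$. The string $B_j$ is a prefix of $B_{k-2}$ of length
more than $2p$, so $\per(B_j)=p$ by Lemma~\ref{lem:per}(i). Hence $j$ is a grade
and $h_j=p$. Since $T[x..x+2^k)$ has period $p$, for $r\le t^*$ we have
\[
\lambda(x+rp)\ge2^k-rp\ge2^{k-1}\ge2^{j+2}.
\]
So the works exist, and (i) holds. Apply Lemma~\ref{lem:strips} with $L=2^{k-1}$
to the interval $[x,x+t^*p)$. It returns every $x+rp$ with $r<t^*$. It returns
nothing else, because the other positions have matches shorter than $2^{j+2}$ by
Lemma~\ref{lem:work}(i). The values are exact below $4L=2^{k+1}$. They determine
$t$ and the values of the heads, which proves (ii).

For (iii), call a step \emph{cut} if it executes item~3 with $t<t^*$. A step with
parameter $k$ that is not cut advances by at least $2^{k-2}$. A cut step is
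immediately followed by a step with a larger parameter. The steps that have a
parameter therefore form chains with strictly increasing parameters, each ending
in a step that is not cut. A chain whose last parameter is $k'$ costs $O(2^{k'})$
and advances by at least $2^{k'-2}$. It contains at most one step with parameter
$k$, and none if $k>k'$. Both bounds follow.
\end{proof}

\section{Optimal Constant-Space Range Counting}\label{sec:count}

Let $W$ be the least power of two that is at least $\max\{16,\log(n+1)\}$. A
\emph{band} is a set $\beta=\{a,\dots,a+u-1\}$ of levels, where $a\ge2$ and the
\emph{width} $u\le W$ is a power of two. A band of width at least two splits into
two halves, which are bands.

\bpar{Calls and offsets}
The call $\Solve(T,s,\beta)$ is responsible for the positions $i<s$ of $T$ whose
level is in $\beta$. We refer to $s$ as its \emph{size}. The call acts on behalf of
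several places in $X$ at once, given by a set $\mathcal O$ of \emph{offsets}. To
\emph{settle} a position $i$ is to account for all the positions $o+i$ of $X$ with
$o\in\mathcal O$. When counting, this means adding $|\mathcal O|$ to the answer if
$i$ is small. The set $\mathcal O$ serves the analysis, and the algorithm keeps
only its size.

A \emph{root} call is $\Solve(X,n,\beta)$ with $\mathcal O=\{0\}$. We count the
small positions with $\ell_X(i)<4$ by a direct scan. For the rest we make one root
call, with $a=2$ and $u=W$.

A call with band $\beta=\{a,\dots,a+u-1\}$ proceeds as follows.

\ipar{First}
If $u=1$, let $b=a$. Otherwise let $b=\min\{a+u,\floor{\log s}-4\}$. For each level
$v\in\beta$ with $v\ge b$ and $2^v<4s$, sweep all positions below $s$ at level $v$
and settle those found. If $b\le a$, return. From now on $a<b$ and $2^b\le s/16$.

\ipar{Second}
Let $e$ be $s$ rounded down to a multiple of $2^a$. Call a position $i<s$
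\emph{late} if $i+\ell_T(i)\ge e$. For each level $v$ with $a\le v<b$, sweep the
positions $i$ with $e-2^{v+1}<i<s$ at level $v$, and settle the late ones.

\ipar{Third}
Tile $T$ with end $e$ and cap $2^b$. In each step, start by settling every head
$i$ that satisfies
\begin{equation}\label{eq:head}
2^a\le\lambda(i)<\min\{2^b,\,e-i\}.
\end{equation}
Then take the works of the step one by one. Ignore those of grade less than $a-1$.
Add each of the others to the \emph{queue} of its grade. When a queue holds eight
works, we remove them and \emph{launch} them as a \emph{batch}.

To launch a batch of grade $j$ with set of heads $H$, we suspend the current call
and make the calls $\Solve(Y,h_j,\beta_1)$ and $\Solve(Y,h_j,\beta_2)$, one after
the other. Here $\beta_1,\beta_2$ are the halves of $\beta$. Both calls have the
offsets $\{o+i: o\in\mathcal O,\ i\in H\}$.

\ipar{Fourth}
When the tiling ends, launch each nonempty queue as a batch.

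\medskip
The queued grades satisfy $a-1\le j\le b-2$, by Lemma~\ref{lem:tiling}(i). When
counting, a queue is represented by its length alone. The number of offsets is
held in one global word. We multiply it by $|H|$ at a launch and divide it by
$|H|$ afterwards.

\bpar{Invariants for the calls}
We maintain the following properties. The first three refer to a call
$\Solve(T,s,\beta)$ with $\beta=\{a,\dots,a+u-1\}$.
\begin{enumerate}
\item[(i)] [\textsf{lengths}]: Every position $i<s$ has $\ell_T(i)<4s$.
\item[(ii)] [\textsf{copies}]: For every position $i<s$ and offset $o$, position
$o+i$ of $X$ has the same outcome as position $i$ of $T$.
\item[(iii)] [\textsf{scale}]: Unless the call is a root, $s<2^{a+2u}$.
\item[(iv)] [\textsf{disjointness}]: Fix a level $v$ and a recursion depth.
Consider all calls at that depth whose band contains $v$, and all their offsets.
The intervals $[o,o+s)$ are pairwise disjoint and contained in $[0,n)$.
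\end{enumerate}

\begin{lemma}\label{lem:inv}
Invariants (i)--(iv) hold throughout the algorithm.
\end{lemma}

\begin{proof}
They hold for the root. Consider a call made for a batch of grade $j$, so that
$s=h_j\ge2^j$. Lemma~\ref{lem:work}(i) gives (i). Together with (ii) for the
parent, it also gives (ii). If $a'$ and $b'$ are the parent's values, then
$s\le2^{j+1}<2^{b'}\le2^{a'+2u}\le2^{a+2u}$, which is (iii). For (iv), the works of
a call cover disjoint intervals below its size, each work is in at most one batch,
and at most one of the two calls for a batch has $v$ in its band.
\end{proof}

\begin{lemma}\label{lem:correct}
A call and its descendants account exactly once for each position $o+i$, where $o$
is an offset of the call and $i<s$ is a position whose level is in $\beta$. They
account for no other position.
\end{lemma}

\begin{proof}
We use induction on the width. By invariant (i), the first stage settles exactly
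the positions with level in $\beta$ and at least $b$. This proves the claim if
$b\le a$, and in particular for width one.

A late position of level $v$ satisfies $i>e-2^{v+1}$. So the second stage settles
exactly the late positions with level in $[a,b)$.

The remaining positions of interest are those with $2^a\le\ell_T(i)<2^b$ and
$i+\ell_T(i)<e$. These are exactly the positions below $e$ that
satisfy~\eqref{eq:head}, and for them $\lambda(i)=\ell_T(i)\ge4$. Each is covered
by exactly one work. If it is the head, it is settled on the spot. If it is
interior to a work of grade $j$, then $2^a\le\ell_T(i)<2^{j+2}$, so $j\ge a-1$ and
the work enters exactly one batch. By Lemma~\ref{lem:work}(i) and induction, the
two calls for that batch account for the position exactly once.

Conversely, these calls account only for interior positions with level in $\beta$.
By Lemmas~\ref{lem:work}(i) and~\ref{lem:tiling}(i), an interior position is not
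late and has level below $b$. Hence the first two stages did not settle it.
\end{proof}

\bpar{Suspending a call}
The running call uses $O(1)$ ordinary words. A suspended call cannot, since the
recursion may be $\log W$ levels deep. We push a \emph{record} with the following
fields on a stack of bits:
\begin{enumerate}
\item[(a)] the numbers $a,u,b$, the current stage, the grade and size of the batch,
the half of $\beta$ in progress, and the length of the record;
\item[(b)] the lengths of the queues;
\item[(c)] the number $e/2^a$;
\item[(d)] the number $\floor{i/2^{a-1}}$, where $i$ is the head of the work queued
last;
\item[(e)] the number of works of the current step that have not yet been queued.
\end{enumerate}
The host is $X$ for a root and $Y$ otherwise, and $s$ is not needed after the
second stage.

In the third stage, the work queued last belongs to the batch just launched, say
of grade $j$. To resume, we obtain $\floor{i/2^j}$ from (d), recover $i$ by
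Lemma~\ref{lem:work}(ii), and recompute $h_j$. If (e) is positive, the next work
has head $i+h_j$. Otherwise the next step starts at $i+h_j$. The heads of the
current step were settled before its works were queued, so nothing else is needed.
In the fourth stage, we go on to the next grade. In either stage, launching and
resuming cost $O(h_j)$ time beyond the two recursive calls.

\begin{lemma}\label{lem:space}
The algorithm uses $O(\log n)$ bits.
\end{lemma}

\begin{proof}
Field (a) takes $O(\log W)$ bits. Field (b) takes $O(u)$ bits, since there are at
most $u$ queues. The numbers in (c), (d) and (e) are at most $s/2^{a-1}$, because
queued works cover at least $2^{a-1}$ positions each. They take $O(\log n)$ bits at
the root, and $O(u)$ bits elsewhere by invariant (iii). The widths halve along the
stack, so the total is $O(\log n+W+\log^2W)=O(\log n)$. In particular, the stack
occupies $O(1)$ words, and any field can be read or written in constant time.
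\end{proof}

\begin{lemma}\label{lem:time}
A call of size $s$ takes $O(s)$ time, including its descendants.
\end{lemma}

\begin{proof}
The first stage makes at most seven sweeps, each in $O(s)$ time. In the second
stage, the sweep at level $v$ concerns fewer than $3\cdot2^v$ positions, since
$s-e<2^a$. This stage thus takes $O(2^b)=O(s)$ time. The tiling takes $O(s)$ time
by Lemma~\ref{lem:tiling}. Settling takes constant time per position.

Now add up the numbers $h_j$ over all batches. A batch of eight works covers $8h_j$
positions, and different batches cover different positions. The batches of the
third stage therefore contribute at most $s/8$. The fourth stage launches at most
one batch per grade, and contributes at most
$\sum_{j\le b-2}2^{j+1}<2^b\le s/16$.

It follows that the call's own time, including all launching and resuming, is at
most $cs$ for an absolute constant $c$. The sizes of its children add up to at most
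$2(s/8+s/16)=3s/8$. The total time is at most $cs\sum_{r\ge0}(3/8)^r=O(s)$.
\end{proof}

\begin{theorem}\label{thm:count}
Over any ordered alphabet, the suffixes of a read-only text of length $n$ that lie
in a given lexicographic range can be counted deterministically in $O(n)$ time and
$O(1)$ words. In particular, the rank of a given suffix can be computed within
these bounds.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:inv}--\ref{lem:time}, we can count the suffixes smaller than $Y$
within these bounds. For $Y<Y'$, we subtract this count from the count for $Y'$.
For the rank of a suffix, we take that suffix as $Y$.
\end{proof}

\section{Near-Optimal Range Reporting}\label{sec:report}

We solve a more general problem: write out all the pairs $(i,\ell_X(i))$, each
once and in any order. We are allowed $O(S)$ bits, where $S\ge\log n$.

The algorithm of Section~\ref{sec:count} lacks two kinds of information for this
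task.
\begin{itemize}
\item It does not know where the waiting works are. There are too many grades to
spend a word on each, so we spend $O(\log W)$ bits on each.
\item It does not know the offsets of a call. They are sums of heads from the
batches on the stack. We store these heads approximately, and restore them much
faster than Lemma~\ref{lem:work}(ii) does.
\end{itemize}

Very short matches are handled separately. Let $a_0=\lceil(\log W)/2\rceil\ge2$.
For a pattern $P$, the algorithm of Main and Lorentz~\cite{ML84} computes the
longest common prefix of $P$ with each suffix of $X$, from left to right, in
$O(n+|P|)$ time. Apart from $O(1)$ words, it stores only a table of $|P|$ integers,
each at most $|P|$. We run it on the first $\min\{m,2^{a_0}\}$ letters of $Y$. The
table takes $O(\sqrt W\log W)$ bits, which is $O(1)$ words. This gives all pairs
with $\ell_X(i)<2^{a_0}$.

Let $u_0$ be the largest power of two not exceeding $\min\{W,S/\log W\}$, or $1$
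if there is none. We cover the levels from $a_0$ to $\floor{\log m}$ by disjoint
bands of width $u_0$, and make one root call for each. The number of root calls is
\begin{equation}\label{eq:roots}
O\Bigl(1+\frac{\log m\,\log W}{S}\Bigr).
\end{equation}

\subsection{Remembering the waiting works}

A \emph{zone} of grade $j$ is an interval of $2^jW^2$ indices that starts at a
multiple of its length. We ensure that all heads waiting in the queue of grade $j$
lie in the same zone of grade $j$ as the head queued last, whatever the grade of
the latter. A waiting head $i$ is stored as $\floor{i/2^j}\bmod W^2$. Field (d) of
the record identifies the zone, so Lemma~\ref{lem:work}(ii) recovers $i$ in
$O(2^j)$ time. The queues of a call take $O(u\log W)$ bits. They are allocated on
the stack in $O(b-a)$ time at the start of the third stage, and they stay in place.

Suppose that we are about to queue a head $i$, and that $i'$ was the previous one.
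We examine $j=a-1,a,\dots,b-2$ in order, and stop as soon as $i$ and $i'$ share a
zone of grade $j$. They then share a zone of every higher grade. For each $j$
before we stop, we \emph{evict} the works in queue $j$. That is, we recover each
head, sweep the interior of its work at every level $v$ with $a\le v\le j+1$, and
settle the positions found. An eviction makes no recursive call.

\begin{lemma}\label{lem:evict}
With evictions, Lemmas~\ref{lem:inv} and~\ref{lem:correct} remain valid. So does
Lemma~\ref{lem:time}, if the time spent on settling is not counted.
\end{lemma}

\begin{proof}
Interior positions of a work of grade $j$ have level at most $j+1\le b-1$. An
eviction thus settles exactly the positions for which the two recursive calls
would have accounted. The batches still consist of disjoint works, those of the
third stage still have eight, and the fourth stage still launches at most one per
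grade. So the bound on the sizes of the children is unchanged.

Queue $j$ is emptied by eviction only when the heads cross a boundary between zones
of grade $j$. This happens at most $s/(2^jW^2)$ times. Each time there are at most
seven works, and each needs at most $W$ sweeps of cost $O(2^j)$. This is $O(s/W)$
per grade and $O(s)$ in all. The test at which we stop costs $O(1)$ per queued
work.
\end{proof}

\subsection{Restoring the offsets}\label{sec:landmarks}

To locate a work, it suffices to look for a short substring of it that has no
small period.

\begin{lemma}\label{lem:landmark}
Let $j$ be a grade and let $R<2^j$ be a power of two. In $O(2^j)$ time we can find
an integer $x\ge0$ such that $P_x=Y[xR..xR+4R)$ lies within $B_j$ and
$\per(P_x)>R$. Given $x$, $R$ and $\floor{i/R}$, where $i$ is the head of a work of
grade $j$, we can recover $i$ in $O(R)$ time. Both operations use constant space.
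\end{lemma}

\begin{proof}
The strings $P_x$ with $0\le x\le2^{j+2}/R-4$ cover $B_j$. Suppose that each has
smallest period $p_x\le R$. Two consecutive ones overlap in $3R\ge p_x+p_{x+1}$
letters. By Lemma~\ref{lem:per}(i), both have period $\gcd(p_x,p_{x+1})$, so
$p_x=p_{x+1}$. Then $B_j$ has period $p_0\le R<2^j$, which contradicts the
definition of a grade. So $x$ exists, and we find it by testing each candidate in
$O(R)$ time with Lemma~\ref{lem:per}(iii).

The string $P_x$ occurs in the host at $i+xR$. This is one of the $R$ indices
starting from $(\floor{i/R}+x)R$. By Lemma~\ref{lem:per}(ii), no other occurrence
starts at these indices, and Property~\ref{prop:cp} finds it.
\end{proof}

We complete the algorithm with two rules.

\ipar{First}
When a call with lowest level $a$ launches a batch of grade $j$, let
$R=\max\{1,2^a/W^2\}$. Note that $R<2^{a-1}\le2^j$. We recover the heads of the
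batch exactly and compute $x$ by Lemma~\ref{lem:landmark}. We add $x$ to the
record, together with $\floor{i/R}$ for each head $i$. This takes $O(2^j)$ time, so
the cost of a launch changes only by a constant factor.

\ipar{Second}
Positions are always settled a strip at a time. We split strips so that each has a
single level, and we drop empty ones. To settle a strip, we enumerate all ways of
choosing one head from each batch on the stack, using three bits per batch. For
each choice we walk along the stack, recover the chosen heads by
Lemma~\ref{lem:landmark}, and add them up. The sum is an offset $o$ of the running
call, and every offset arises once. We then write $(o+i,\ell_T(i))$ for each
position $i$ of the strip. These pairs are correct by invariant (ii).

\begin{lemma}\label{lem:space2}
The reporting algorithm uses $O(S)$ bits.
\end{lemma}

\begin{proof}
The new numbers in a record are $O(sW^2/2^a)$, and there are at most nine of them.
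They take $O(\log n)$ bits at a root, and $O(u+\log W)$ bits elsewhere by invariant
(iii). Including the queues, a record takes $O(u\log W)$ bits, plus $O(\log n)$ at
a root. The widths halve, so the stack takes $O(u_0\log W+\log n)=O(S)$ bits.
Tiling, evicting, sweeping and settling are nested to constant depth, and each uses
$O(1)$ further words.
\end{proof}

\begin{lemma}\label{lem:settle}
Settling takes $O(n)$ time in total, over all root calls.
\end{lemma}

\begin{proof}
At most $n$ pairs are written, in constant time each. It remains to bound the time
for computing offsets. Fix a level $v\ge a_0$.

We claim that a call of size $s$ itself settles $O(s/2^v)$ strips of level $v$. It
settles none unless $2^v<4s$, so we may absorb additive constants. The first stage
produces $O(1+s/2^v)$ strips and the second produces $O(1)$. Heads of level $v$
come from steps with parameter $v$ or $v+1$, and they form $O(s/2^v)$ strips by
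Lemma~\ref{lem:tiling}. An evicted work of grade $j$ is swept at level $v$ only if
$v\le j+1$, and it then gives $O(h_j/2^v)$ strips. The works are disjoint, so the
claim follows.

By invariant (iv), the products $s\,|\mathcal O|$ add up to at most $n$ over the
calls at one depth whose band contains $v$. There are $O(\log W)$ depths. Hence we
compute $O((n/2^v)\log W)$ offsets for strips of level $v$.

Each offset is a sum of $O(\log W)$ heads. The bands of all suspended calls contain
$v$, so their lowest levels are at most $v$. Each head is therefore recovered in
$O(1+2^v/W^2)$ time. There are at most $W+1$ levels, and $2^{a_0}\ge\sqrt W$. The
total is
\[
O\Bigl(\,\sum_{v=a_0}^{W}\frac{n\log^2W}{2^v}\Bigl(1+\frac{2^v}{W^2}\Bigr)\Bigr)
=O\Bigl(\frac{n\log^2W}{\sqrt W}+\frac{n\log^2W}{W}\Bigr)=O(n).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:report}
Let the bounds have length at most $m$, with $4\le m\le n+1$, and let
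$S\ge\log n$. Over any ordered alphabet, the suffixes of a read-only text of length
$n$ that lie between the bounds can be reported deterministically with $O(S)$ bits
in time
\[
O\Bigl(n+\frac{n\log m\,\log\log n}{S}\Bigr).
\]
In particular, $O(1)$ words suffice for $O(n\log\log m)$ time, and
$O(\log\log m)$ words suffice for $O(n)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:evict}, each root call takes $O(n)$ time apart from settling.
With~\eqref{eq:roots} and Lemmas~\ref{lem:space2} and~\ref{lem:settle}, we obtain
all the pairs $(i,\ell_X(i))$ for one pattern within the stated bounds. Given such
a pair, one comparison tells whether $i$ is small.

If $Y\ge Y'$, the range is empty. Otherwise let $r$ be the first index at which the
two bounds differ, markers included. A suffix in the range starts with $Y[0..r)$,
and its next symbol is $Y[r]$, or $Y'[r]$, or strictly between them. We run the
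algorithm twice and filter the pairs $(i,\ell)$ as they appear. With pattern $Y$,
we report $i$ if $\ell>r$ and $i$ is not small, or if $\ell=r$ and
$Y[r]<X[i+r]<Y'[r]$. With pattern $Y'$, we report $i$ if $\ell>r$ and $i$ is small.
The three cases are disjoint and give exactly the range.

Finally, $z/\log z$ is increasing for $z\ge3$, so
$\log m\log\log n=O(\log n\log\log m)$. The two special cases follow by taking
$S=\log n$ and $S=\log n\log\log m$.
\end{proof}

\end{document}
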